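\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pfaff}{Pf}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cont}{Cont}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of the Weyl principle and the Hadwiger theorem for contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faifman attached to every contact manifold a family of generalized valuations that behave like intrinsic volumes. We give a short proof of his theorem. All the valuations are coefficients of one decomposable form on the cosphere bundle. Their values on submanifolds of any codimension are then given by a determinant, and the Weyl principle reduces to Fubini's theorem. Uniqueness follows from a dimension count in a Darboux chart, without the theory of translation-invariant valuations. The same count finds the additional invariant valuations that exist when no contactomorphism reverses the coorientation.
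\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Two classical theorems single out the intrinsic volumes. By Hadwiger's theorem, they span the continuous valuations on convex bodies that are invariant under rigid motions. By Weyl's theorem \cite{weyl}, their values on a submanifold depend only on the induced metric. Working in Alesker's theory of valuations on manifolds \cite{alesker2, alesker4}, Faifman found contact analogues of both results \cite[Theorem 1.1]{faifman}.

His proof, which appears to be the only one so far, passes through the larger class of dual Heisenberg manifolds. The valuations are evaluated on hypersurfaces with Riemannian moving frames, and higher codimension is reduced to this case by auxiliary embeddings. Uniqueness is the longest part. It is reduced to translation-invariant valuations, using the description of the graded pieces of Alesker's filtration and the Dixmier--Malliavin theorem. The translation-invariant problem is then solved with the Klain embedding for generalized valuations and an orbit-by-orbit study of invariant distributions on Grassmannians.

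That route yields further theorems, which we do not discuss. The purpose of this note is to show that the contact theorem needs none of these steps.

\subsection{Informal summary}

The contact hyperplanes, taken with both coorientations, form a submanifold $M_H$ of the cosphere bundle. In suitable fiber coordinates it is given by $v=0$, and we consider the generalized form
\[
\delta(v)\bigwedge_{j=1}^{2n}\bigl(dv_j+t\,\iota_{e_j}d\alpha\bigr),
\]
where $\alpha$ is a contact form and $e_1,\dots,e_{2n}$ is a frame of $\Ker\alpha$. Integrating it over a conormal bundle gives a sum of quotients of determinants. Integrating out some of the $v_j$ gives the same form in a lower dimension.

For uniqueness, we write the defining current of an invariant valuation in a Darboux chart. Heisenberg translations turn it into a distribution on $\R^{2n}$ with values in an exterior algebra. Two scalings show that it consists of second derivatives of $\delta$, and symplectic linear algebra leaves room for only $n$ parameters.

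Several ideas are borrowed. Up to sign conventions, the coefficients of our form are the currents of \cite[\S4.2]{faifman} written in coordinates. The use of scalings to locate the support of an invariant current and to find its transversal order comes from the translation-invariant analysis in \cite[\S5.2]{faifman}, where invariant theory also appears, to determine a sign. The enumeration of symplectic pairings with two symmetric slots is the one used by Bernig \cite{bernig_natural} for natural operators on contact manifolds. Generalized forms on the cosphere bundle also underlie the pseudo-Riemannian Weyl principle of Bernig, Faifman and Solanes \cite{BFS}. What shortens the proof is the product form above, together with the observation that the Lefschetz condition satisfied by a defining current already gives the sharp bound on the dimension.

\subsection{Main results}

Let $(M^{2n+1},H)$ be a contact manifold, $n\geq1$. Write $\PP_M=\PP_+(T^*M)$, and let $M_H=\{(p,[\xi]):\Ker\xi=H_p\}\subset\PP_M$, a double cover of $M$. The generalized valuations $\mathcal V^{-\infty}(M)$ and their filtration $\mathcal W^{-\infty}_j(M)$ are recalled in section \ref{sec:prelim}.

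Let $F\subset M$ be a compact submanifold, possibly with boundary. A \emph{contact point} of $F$ is a point $p$ with $T_pF\subset H_p$. Following \cite{faifman}, we call $F$ \emph{normally transversal} if none of its contact points lies on $\partial F$, and the conormal bundles of its interior and of its boundary are transversal to $M_H$. An even-dimensional $F$ is \emph{in general position} if, in addition, $T_pF$ is a symplectic subspace of $H_p$ at each contact point. For hypersurfaces this addition is automatic. Both conditions are generic, by Lemma \ref{lem:generic}.

\begin{Theorem}[Faifman]\label{thm:main}
Every contact manifold $M^{2n+1}$ carries canonical, linearly independent valuations $\phi_{2k}^M\in\mathcal V^{-\infty}(M)$, $0\leq k\leq n$, for which the following hold.
\begin{enumerate}
\item $\phi_0^M=\chi$, and $\phi^M_{2k}\in\mathcal W_{2k}^{-\infty}(M)\setminus\mathcal W_{2k+1}^{-\infty}(M)$.
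\item $\phi^M_{2k}$ has a natural value on every normally transversal submanifold $F$. If $F$ is a closed hypersurface, this value is the sum, over the contact points, of the local contact areas $\phi_{2k}^M(F,p)$ given by \eqref{eq:dynamics} and \eqref{eq:geometry} below.
\item If $i:N^{2m+1}\to M$ is a contact embedding, then $i^*\phi^M_{2k}=\phi^N_{2k}$ for $k\leq m$.
\item If $F^{2k}$ is normally transversal, then $\phi^M_{2k}(F)\geq0$. For $F$ in general position, equality holds exactly when $F$ has no contact points.
\item The $\phi_{2k}^M$ span the generalized valuations invariant under all contactomorphisms between open subsets of $M$. They span those invariant under the group $\Cont(M)$ of global contactomorphisms if and only if $\Cont(M)$ acts transitively on the set of components of $M_H$.
\end{enumerate}
\end{Theorem}

The local contact areas depend only on the germ of $F$ at $p$, and have two descriptions.
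\begin{itemize}
\item Choose a contact form $\alpha$ near $p$, and define a vector field $B$ on $F$ near $p$ by $\iota_B(d\alpha|_F)=\alpha|_F$. Then
\begin{equation}\label{eq:dynamics}
\phi^M_{2k}(F,p)=\frac{\tr\wedge^{2n-2k}d_pB}{|\det d_pB|}.
\end{equation}
\item Choose a Riemannian metric $g$ with a unit normal field $R$ to $H$, and put $\alpha=g(R,\cdot)$. Assume that $g$ is compatible at $p$, meaning that some orthonormal basis $X_1,\dots,X_{2n}$ of $H_p$ is symplectic for $d\alpha$. Let $\nu$ be the unit normal of $F$ with $\nu(p)=R(p)$. The second fundamental forms of $F$ and $H$ are $S_{ij}=g(\nabla_{X_j}\nu,X_i)$ and $h_{ij}=g(\nabla_{X_j}R,X_i)$. With $D$ the mixed discriminant and $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$,
\begin{equation}\label{eq:geometry}
\phi^M_{2k}(F,p)=\binom{2n}{2k}\frac{D\bigl((S-h)[2n-2k],J[2k]\bigr)}{|\det(S-h)|}.
\end{equation}
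\end{itemize}

\begin{Remark}
Two points are made more precise here than in the arXiv version of \cite{faifman}, to which our references apply.

First, part (5) is stated there without the transitivity condition. The proof uses it implicitly, in taking $\Cont(M)$ to be transitive on $M$ with stabilizers that reverse the coorientation. For connected $M$, the condition says that either $H$ is not coorientable or some contactomorphism reverses its coorientation. This can fail (Example \ref{ex:chiral}), and the assertion for the group $\Cont(M)$ is then false.

Second, the equality case of (4) does not hold under normal transversality alone (Example \ref{ex:degenerate}).
\end{Remark}

We obtain (5) from a classification that holds on every contact manifold. Each locally constant function $c$ on $M_H$ defines a weighted version $\phi_{2k,c}$ of $\phi_{2k}=\phi_{2k,1}$. Call a generalized valuation \emph{flow-invariant} if it is preserved by the flows of all compactly supported contact vector fields.

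\begin{Theorem}\label{thm:classification}
The flow-invariant generalized valuations on $M$ are exactly the sums
\[
c_0\chi+\sum_{k=1}^n\phi_{2k,c_k},
\]
where $c_0$ is locally constant on $M$ and $c_1,\dots,c_n$ are locally constant on $M_H$. The valuation determines these functions.
\end{Theorem}

\subsection{Plan of the paper}
Section \ref{sec:prelim} states the general facts about valuations that we use. In section \ref{sec:contact} we construct the valuations and prove (2), (3) and (4). In section \ref{sec:invariant} we prove Theorem \ref{thm:classification}, and deduce (5) and the rest of (1).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
In this section $M$ is any manifold of dimension $d$. We write $\pi:\PP_M\to M$ for the projection and $a$ for the fiberwise antipodal map. Forms that represent valuations are twisted by the orientation bundle of $M$, so orientability is not assumed.

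Let $e=(e_0,\dots,e_{d-1})$ be a frame over an open set $U$, with dual coframe $(e^j)$. It orients $U$ and gives a chart
\[
\PP_e=\{\xi(e_0)>0\}\cong U\times\R^{d-1},\qquad v_j=\xi(e_j)/\xi(e_0).
\]
In this chart, $\theta=e^0+\sum v_je^j$ defines the canonical contact structure of $\PP_M$. A generalized form is \emph{Legendrian} if it is locally divisible by $\theta$. It has \emph{horizontal degree at least $j$} if it lies locally in the ideal generated by $\pi^*\Omega^j(M)$.

The conormal cycle $N^*X$ of a compact submanifold with corners consists of its outward conormals. Over an $r$-dimensional stratum $Y$, it is a piece of the conormal bundle $N^*Y\subset\PP_M$, oriented like the boundary of a thin tube. Explicitly, if $T_pY=\Span(e_1,\dots,e_r)$, its orientation at the points of $\PP_e$ over $p$ is given by
\begin{equation}\label{eq:orientation}
e^1\wedge\dots\wedge e^r\wedge dv_{r+1}\wedge\dots\wedge dv_{d-1}.
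\end{equation}

\subsection{Valuations on manifolds}
A smooth valuation is a functional $[\gamma,\mu]:X\mapsto\int_{N^*X}\gamma+\int_X\mu$, where $\gamma$ is a smooth $(d-1)$-form on $\PP_M$ and $\mu$ is a smooth $d$-form on $M$. The space $\mathcal V^{-\infty}(M)$ is the dual of the space of compactly supported smooth valuations, and it contains the smooth valuations. We use the following four foundational facts.

\medskip\noindent\textbf{(V1) Defining currents} \cite{alesker4, alesker_bernig, bernig_brocker}. Generalized valuations form a sheaf. Each $\phi$ is described by a unique generalized $d$-form $T(\phi)$ on $\PP_M$ and a unique generalized function $C(\phi)$ on $M$, through
\[
\langle\phi,[\gamma,\mu]\rangle=\int_{\PP_M}\gamma\wedge T(\phi)+\int_MC(\phi)\mu
\]
for compactly supported $\gamma,\mu$. The form $T(\phi)$ is closed and Legendrian. The Euler characteristic has $T(\chi)=0$ and $C(\chi)=1$.

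\medskip\noindent\textbf{(V2) Representing forms} \cite{alesker_bernig, bernig_product}. A generalized $(d-1)$-form $\gamma$ on $\PP_M$ defines a generalized valuation $[\gamma]$ with $T=a^*D_{\mathrm R}\gamma$ and $C=\pi_*\gamma$. For smooth $\gamma$ it equals $[\gamma,0]$. Here $D_{\mathrm R}$ is Rumin's operator \cite{rumin}. We need only that it is a differential operator that annihilates closed forms and Legendrian forms. In particular, $[\gamma]=0$ if $\gamma$ is Legendrian.

\medskip\noindent\textbf{(V3) The filtration} \cite{alesker2, alesker4}. For $j\leq d$, the space $\mathcal W_j^\infty$ consists of the $[\gamma,\mu]$ with $\gamma$ of horizontal degree at least $j$, and $\mathcal W^\infty_{d+1}=0$. The space $\mathcal W_j^{-\infty}$ is the annihilator of the compactly supported elements of $\mathcal W^\infty_{d+1-j}$. It is weakly closed and contains $\mathcal W_j^\infty$. Testing (V1) on the forms $\gamma=f\,e^I\wedge dv_K$ with $|I|\geq d+1-j$ shows that
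\begin{equation}\label{eq:filtration}
\phi\in\mathcal W_j^{-\infty}\quad\Longrightarrow\quad T(\phi)\text{ has horizontal degree at least }j.
\end{equation}

\medskip\noindent\textbf{(V4) Evaluation and restriction.} Let $\Sigma\subset\PP_M$ be a closed, $a$-invariant submanifold on which $\pi$ is a submersion. Let $\mathcal V^{-\infty}_\Sigma(M)$ consist of those $\phi$ for which $C(\phi)$ is smooth and $\WF(T(\phi))$ lies in the conormal bundle of $\Sigma$. It carries H\"ormander's topology \cite[\S8.2]{hormander}.
\begin{itemize}
\item Let $F$ be a compact submanifold with boundary, and suppose that near $\Sigma$ the cycle $N^*F$ is a smooth submanifold transversal to $\Sigma$. Then evaluation at $F$ extends from smooth valuations to a sequentially continuous functional on $\mathcal V^{-\infty}_\Sigma(M)$ \cite[Theorem 8.3]{alesker_bernig}.
\item Let $N\subset M$ be a submanifold whose conormal bundle is disjoint from $\Sigma$. Then restriction to $N$ extends from smooth valuations to a local, sequentially continuous map $\mathcal V^{-\infty}_\Sigma(M)\to\mathcal V^{-\infty}(N)$ \cite[\S3.5]{alesker_integral}.
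\end{itemize}
With $\Sigma=M_H$, these extensions give the meaning of $\phi(F)$ and $i^*\phi$ in Theorem \ref{thm:main}.

\section{Contact manifolds}\label{sec:contact}

\subsection{Constructing the valuations}
Call a local frame $e$ of $M^{2n+1}$ \emph{adapted} if $e_1,\dots,e_{2n}$ span $H$. Then $\alpha=e^0$ is a contact form, and $M_H\cap\PP_e=\{v=0\}$ is one of the two sheets of $M_H$ over $U$. Put
\[
\kappa^e_t=\bigwedge_{j=1}^{2n}\bigl(dv_j+t\,\iota_{e_j}d\alpha\bigr),\qquad \eta^e_t=\delta(v)\,\kappa^e_t,
\]
and regard these as twisted forms by means of the orientation $e$.

\begin{Lemma}\label{lem:frame}
For two adapted frames, $\eta_t^{e'}-\eta_t^e$ is Legendrian on $\PP_e\cap\PP_{e'}$, and it vanishes for $t=0$.
\end{Lemma}
\proof
We work near a common point of $M_H$. Write $e'_j=\sum_{k\geq1}A_{jk}e_k$ for $j\geq1$, and $e_0'=\lambda e_0+\sum_{k\geq1}\lambda_ke_k$ with $\lambda>0$. Then $\alpha'=\alpha/\lambda$ and $v'=Av/(\lambda+\sum\lambda_kv_k)$. At the points of $\{v=0\}$ we have $\alpha=\theta$, and
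\[
dv_j'+t\,\iota_{e'_j}d\alpha'=\lambda^{-1}\sum_kA_{jk}\bigl(dv_k+t\,\iota_{e_k}d\alpha\bigr)+t\,e_j'(\lambda^{-1})\,\theta.
\]
Modulo $t\theta$, the wedge product is therefore multiplied by $\det(A/\lambda)$. This factor cancels, since $\delta(v')=|\det(A/\lambda)|^{-1}\delta(v)$ and the orientation changes by the sign of $\det A$.
\endproof

Choose a partition of unity $(\rho_e)$ on $M_H$ subordinate to the sheets $M_H\cap\PP_e$. We identify functions on such a sheet with functions on its base $U$.

\begin{Definition}\label{def:phi}
For a locally constant function $c$ on $M_H$, define $\phi_{k,c}\in\mathcal V^{-\infty}(M)$ by
\[
\sum_{k=0}^{2n}t^k\phi_{k,c}=\Bigl[\frac12\sum_e c\,\rho_e\,\eta_t^e\Bigr],
\]
and set $\phi_k^M=\phi_k=\phi_{k,1}$.
\end{Definition}

By Lemma \ref{lem:frame} and (V2), the result does not depend on the frames or on the partition. Hence the construction commutes with contactomorphisms between open sets. The form $\eta_0=\delta(v)\,dv_1\wedge\dots\wedge dv_{2n}$ is globally defined and closed, and $\pi_*\eta_0=2$. Thus $\phi_0=\chi$. For $k\geq1$, (V2) shows that $T(\phi_k)$ is supported on $M_H$, and that
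\begin{equation}\label{eq:currents}
C(\phi_{k,c})=0,\qquad T(\phi_{k,c})=(c\circ a)\,T(\phi_k).
\end{equation}

Fix $f\in C_c^\infty(\R)$ with integral $1$. Replacing $\delta(v)$ in Definition \ref{def:phi} by $\delta_\epsilon(v)=\prod_j\epsilon^{-1}f(v_j/\epsilon)$ gives smooth valuations $\phi^\epsilon_{k,c}$. The function $C(\phi^\epsilon_{k,c})$ does not depend on $\epsilon$. Moreover, $\delta_\epsilon(v)\to\delta(v)$ in H\"ormander's topology for the conormal bundle of $\{v=0\}$, and differential operators preserve this convergence. Therefore
\begin{equation}\label{eq:limit}
\phi^\epsilon_{k,c}\to\phi_{k,c}\quad\text{in }\mathcal V^{-\infty}_{M_H}(M)\quad\text{as }\epsilon\to0.
\end{equation}
The coefficient of $t^k$ in $\kappa^e_t$ has horizontal degree at least $k$. So $\phi_k^\epsilon\in\mathcal W_k^\infty$, and $\phi_k\in\mathcal W_k^{-\infty}$ by (V3).

\subsection{Values on submanifolds}
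Let $F$ be a compact submanifold with boundary, and let $q=(p,[\alpha_p])\in N^*F\cap M_H$. Let $Y$ be the interior or the boundary of $F$, whichever contains $p$, and put $E=T_pY\subset H_p$. Since $\alpha|_Y$ vanishes at $p$, we have two bilinear forms on $E$,
\[
b_q(u,w)=u\bigl(\alpha(w)\bigr),\qquad \omega_q=d\alpha|_E,
\]
where $w$ is extended arbitrarily to a vector field on $Y$.

\begin{Proposition}\label{prop:formula}
$N^*Y$ is transversal to $M_H$ at $q$ if and only if $b_q$ is nondegenerate. If $F$ is normally transversal, then $\phi_{k,c}(F)$ is defined, and
\begin{equation}\label{eq:formula}
\sum_kt^k\phi_{k,c}(F)=\frac12\sum_{q\in N^*F\cap M_H}c(q)\,\frac{\det(-b_q-t\omega_q)}{|\det b_q|},
\end{equation}
where both determinants are taken in the same basis of $E$.
\end{Proposition}
\proof
Take an adapted frame with $e^0=\alpha$ and $E=\Span(e_1,\dots,e_r)$. The bundle $N^*Y$ is given by $(\alpha+\sum v_je^j)|_{TY}=0$. Differentiating at $q$, we get
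\[
T_qN^*Y=\{(u,\dot v)\in E\times\R^{2n}:\ \dot v_j=-b_q(u,e_j)\text{ for }j\leq r\}.
\]
The space $T_qM_H=\{\dot v=0\}$ has complementary dimension, so the first assertion follows.

By \eqref{eq:orientation}, the coordinates $(u,\dot v_{r+1},\dots,\dot v_{2n})$ on $T_qN^*Y$ are positively oriented. The $j$-th factor of $\kappa^e_t$ restricts to $-(b_q+t\omega_q)(u,e_j)$ if $j\leq r$, and to $\dot v_j$ plus a linear function of $u$ if $j>r$. The resulting matrix is block triangular. On a positive basis of $T_qN^*Y$ we thus have
\begin{equation}\label{eq:ratio}
\frac{\kappa^e_t}{|\kappa^e_0|}=\frac{\det(-b_q-t\omega_q)}{|\det b_q|}
\end{equation}
whenever $b_q$ is nondegenerate. As $\theta$ vanishes on $N^*Y$, the computation in Lemma \ref{lem:frame} shows that this ratio is the same for all adapted frames.

Now let $F$ be normally transversal. Near each $q$, the cycle $N^*F$ coincides with $N^*Y$; for $p\in\partial F$ this holds because $\alpha_p|_{T_pF}\neq0$. By (V4) and \eqref{eq:limit}, the value $\phi_{k,c}(F)$ is defined and equals $\lim\phi^\epsilon_{k,c}(F)$. There are finitely many points $q$, and near each of them $v$ is a coordinate system on $N^*F$. Changing variables to $v$, we see that the integral of $\rho_e\,\delta_\epsilon(v)\kappa_t^e$ near $q$ tends to $\rho_e(q)$ times the ratio \eqref{eq:ratio}. Summing over $e$ and $q$ gives \eqref{eq:formula}.
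\endproof

The computation of the limit uses only that $F$ is $C^2$, so it also assigns values to submanifolds of that class.

\proof[Proof of Theorem \ref{thm:main}(2)]
Let $F$ be a normally transversal closed hypersurface. Since $\dim F$ is even, the two points $q$ over a contact point $p$ contribute equally to \eqref{eq:formula}. Together they give $\det(b_q+t\omega_q)/|\det b_q|$.

Differentiating $\alpha(w)=d\alpha(B,w)$ at the zero $p$ of $B$ gives $b_q(u,w)=\omega_q(d_pB\,u,w)$. As $\det\omega_q>0$, the contribution of $p$ is $\det(d_pB+t\Id)/|\det d_pB|$. Its coefficient of $t^{2k}$ is \eqref{eq:dynamics}.

In the metric description we have $\alpha|_F=g(R-\nu,\cdot)|_F$. Hence $b_q(X_j,X_i)=h_{ij}-S_{ij}$, while $\omega_q(X_j,X_i)=J_{ij}$. The contribution of $p$ is $\det(h-S+tJ)/|\det(h-S)|$. Its coefficient of $t^{2k}$ is \eqref{eq:geometry}.
\endproof

\proof[Proof of Theorem \ref{thm:main}(4)]
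If $\dim F=2k$, the boundary terms in \eqref{eq:formula} have degree less than $2k$ in $t$. Hence, with $q$ either point over $p$,
\[
\phi_{2k}(F)=\sum_{T_pF\subset H_p}\frac{\Pfaff(\omega_q)^2}{|\det b_q|}.
\]
Each term is non-negative, and it is positive exactly when $T_pF$ is symplectic.
\endproof

\begin{Lemma}\label{lem:generic}
Normal transversality and general position are open and dense conditions on embeddings of $F$.
\end{Lemma}
\proof
Openness follows from compactness. For $r=\dim F\leq2n$, the injective $1$-jets with image in $H$ form a submanifold $Z$ of codimension $r$. The jet of an embedding is transversal to $Z$ exactly when the forms $b_q$ are nondegenerate. For even $r$, the jets in $Z$ on whose image $d\alpha$ degenerates form finitely many submanifolds of codimension greater than $r$. By Thom's transversality theorem, a generic jet extension is transversal to $Z$, misses $Z$ over $\partial F$, and misses the degenerate jets. The same transversality argument applies to $\partial F$, which is all that is needed when $r=2n+1$.
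\endproof

Let $(W,\omega)$ be a symplectic vector space of dimension $2n$. A \emph{Darboux ball} is an open set $U\subset M$, identified with a ball about the origin of $W\times\R$, on which $H$ is the kernel of
\[
\alpha=dz+\tfrac12\omega(x,dx).
\]
By Darboux's theorem \cite{geiges}, every contact form takes this shape around any given point.

\begin{Example}\label{ex:disc}
Let $E\subset W$ be a symplectic subspace of dimension $2j$, and let $\Delta_j\subset U$ be a round disc about the origin in $E\times\{0\}$. For $x\neq0$, the space $E\cap\Ker\alpha_x$ is a hyperplane of $E$ containing $x$. So $\partial\Delta_j$ has no contact points, and the origin is the only contact point of $\Delta_j$. There $b_q=\frac12\omega_q$, and the quotient in \eqref{eq:formula} is $(1+2t)^{2j}$. If $c_\pm$ are the values of $c$ on the two sheets over $U$, then
\[
\phi_{2k,c}(\Delta_j)=\frac{c_++c_-}{2}\,4^k\binom{2j}{2k}.
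\]
This matrix is triangular. Thus $\phi_{0,c},\phi_{2,c},\dots,\phi_{2n,c}$ are linearly independent whenever $c_++c_-\neq0$, and in particular for $c=1$.
\end{Example}

\subsection{The Weyl principle}

\proof[Proof of Theorem \ref{thm:main}(3)]
Regard $N$ as a submanifold of $M$. It is transversal to $H$, so the restriction is defined by (V4). The claim is local. We may therefore choose an adapted frame $e$ whose first members $e'=(e_0,\dots,e_{2m})$ restrict to an adapted frame of $N$. We use $e$ and $e'$ on one sheet of $M_H$ and $N_H$, and the same frames with $e_0$ negated on the other. Write $v=(v',v'')\in\R^{2m}\times\R^{2n-2m}$.

Let $X\subset N$ be a compact submanifold with corners. Whether a covector is conormal to $X$ depends only on its restriction to $TN$, so
\[
N_M^*X\cap\PP_e=(N^*_NX\cap\PP_{e'})\times\R^{2n-2m}.
\]
By \eqref{eq:orientation}, the orientation is the product orientation. On this set, the first $2m$ factors of $\kappa_t^e$ make up $\kappa_t^{e'}$, which already has top degree on $N^*_NX$. The remaining factors therefore contribute only $dv''=dv_{2m+1}\wedge\dots\wedge dv_{2n}$. By Fubini's theorem,
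\[
\int_{N^*_MX}\delta_\epsilon(v)\,\kappa^e_t=\int_{N_N^*X}\delta_\epsilon(v')\,\kappa_t^{e'}\cdot\int\delta_\epsilon(v'')\,dv''=\int_{N_N^*X}\delta_\epsilon(v')\,\kappa_t^{e'}.
\]
The same holds for the other sheet. Thus $i^*\phi_k^{M,\epsilon}=\phi_k^{N,\epsilon}$ for $k\leq2m$, and we let $\epsilon\to0$ using \eqref{eq:limit} and (V4).
\endproof

\section{Invariant valuations}\label{sec:invariant}

\subsection{Linear algebra}
Let $(x,y)$ be linear coordinates on $W\oplus W$, and put $\Lambda^j=\wedge^j(W\oplus W)^*$. Set $\omega_{xy}=\sum\omega_{ij}\,dx_i\wedge dy_j$, and define $\omega_{xx}$ and $\omega_{yy}$ likewise. Let $G=\R_{>0}\cdot\Sp(W)$, a connected group, and define $\lambda(g)>0$ by $g^*\omega=\lambda(g)\omega$.

Denote by $\mathcal I$ the space of generalized functions $\tau(u)$ on $W$, with values in $\Lambda^{2n}$, such that
\begin{equation}\label{eq:I}
\lambda(g)\,g^*\tau=\tau\quad\text{for all }g\in G,\qquad\qquad\omega_{xy}\wedge\tau=0.
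\end{equation}
Here $g$ acts simultaneously on $u$, $x$ and $y$. Both conditions respect the degree in $dx$, so $\mathcal I$ is graded by this degree. Let $\mathcal I_k$ be the part of degree $2k-1$.

\begin{Proposition}\label{prop:count}
Every $\tau\in\mathcal I$ is supported at the origin. Moreover, $\mathcal I=\mathcal I_1\oplus\dots\oplus\mathcal I_n$ and $\dim\mathcal I_k\leq1$.
\end{Proposition}
\proof
\textit{Step 1.} The group $G$ is transitive on $W\setminus\{0\}$, so $\tau$ is smooth there. Given $u\neq0$, choose a Lagrangian splitting $W=L\oplus L'$ with $u\in L$, and let $g=\Id_L\oplus\,2\Id_{L'}$. Then $gu=u$ and $\lambda(g)=2$, so $\tau(u)=2g^*(\tau(u))$. All eigenvalues of $g^*$ on $\Lambda^{2n}$ are at least $1$. Hence $\tau(u)=0$.

\textit{Step 2.} It follows that $\tau$ is a finite sum $\sum_\beta\partial^\beta\delta(u)\,\tau_\beta$ with $\tau_\beta\in\Lambda^{2n}$. For $g=s\Id$ with $s>0$, the operator $\lambda(g)g^*$ multiplies the term of index $\beta$ by $s^2\cdot s^{-2n-|\beta|}\cdot s^{2n}$. So only $|\beta|=2$ occurs, and $\tau$ is an $\Sp(W)$-invariant element of
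\[
\Sym^2W\otimes\Lambda^{2n}=\bigoplus_l\Sym^2W\otimes\wedge^lW^*\otimes\wedge^{2n-l}W^*.
\]

\textit{Step 3.} Identify $W$ with $W^*$ by $\omega$. The first fundamental theorem of invariant theory \cite[\S5.3]{goodman_wallach} states that the $\Sp(W)$-invariant tensors are spanned by the complete pairings of the slots by $\omega$. We apply the required symmetrization and antisymmetrizations to one such pairing.

If the two symmetric slots are paired with each other, or with two slots of the same exterior power, the result is zero. Otherwise they produce, up to a constant, the factor
\[
\sigma=\sum_{i,j}\partial_i\partial_j\delta(u)\,dx_i\wedge dy_j.
\]
Each remaining pair produces $\omega_{xx}$, $\omega_{xy}$ or $\omega_{yy}$. Modulo multiples of $\omega_{xy}$, the element $\tau$ is thus a linear combination of
\[
\sigma\wedge\omega_{xx}^{k-1}\wedge\omega_{yy}^{n-k},\qquad1\leq k\leq n,
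\]
and the $k$-th of these has degree $2k-1$ in $dx$.

Reduction modulo $\omega_{xy}$ preserves the grading, so it remains to see that it is injective on $\mathcal I$. The form $\omega_{xy}$ is symplectic on the $4n$-dimensional space $W\oplus W$. By the linear Lefschetz theorem, multiplication by $\omega_{xy}^2$ is an isomorphism $\Lambda^{2n-2}\to\Lambda^{2n+2}$. If $\tau=\omega_{xy}\wedge\tau'$ lies in $\mathcal I$, then $\omega_{xy}^2\wedge\tau'=0$, and so $\tau=0$.
\endproof

\subsection{Invariant currents in a Darboux ball}
Let $U$ be a Darboux ball. We parametrize $\PP_U^+=\{\xi(\partial_z)>0\}$ by $(x,z,y)\in U\times W$, writing $\xi=dz+\frac12\omega(y,dx)$. The same expression gives the contact form $\theta$ of $\PP_U^+$, and $d\theta=\frac12\omega_{xy}$. Put $u=y-x$, so that $M_H\cap\PP_U^+=\{u=0\}$.

\begin{Lemma}\label{lem:cover}
The sets $\PP_U^+$ cover $\PP_M$.
\end{Lemma}
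\proof
Given $(p,[\xi])$, choose $w\in T_pM\setminus H_p$ with $\xi(w)>0$, and a contact form $\alpha$ near $p$ with $\alpha(w)=1$. Choose a function $f$ with $f(p)=1$ and $d_pf=\iota_wd\alpha$. Then $\iota_wd(f\alpha)=0$, so $w$ is the Reeb vector of $f\alpha$ at $p$. In Darboux coordinates for $f\alpha$ we get $\partial_z=w$ at $p$.
\endproof

\begin{Lemma}\label{lem:chart}
If $\phi$ is flow-invariant, then $T(\phi)=\theta\wedge\tau_\phi(u)$ on $\PP_U^+$ for a unique $\tau_\phi\in\mathcal I$. The elements $\tau_{\phi_2},\tau_{\phi_4},\dots,\tau_{\phi_{2n}}$ form a basis of $\mathcal I$.
\end{Lemma}
\proof
Since $T=T(\phi)$ is Legendrian, $T=\theta\wedge\tau$ for a unique $\Lambda^{2n}$-valued generalized function $\tau(x,z,u)$. Since $T$ is closed, $0=d(\theta\wedge T)=d\theta\wedge T$, which gives $\omega_{xy}\wedge\tau=0$.

By cutting off contact Hamiltonians, we see that $T$ is annihilated over $U$ by the lift of every contact vector field on $U$. We apply this to the generators of the following contactomorphisms of $W\times\R$, written together with their lifts:
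\begin{align*}
(x,z,y)&\mapsto\bigl(x+w,\ z+s-\tfrac12\omega(w,x),\ y+w\bigr),&& w\in W,\ s\in\R,\\
(x,z,y)&\mapsto\bigl(gx,\ \lambda(g)z,\ gy\bigr),&& g\in G.
\end{align*}
The first family preserves $\theta$, $dx$, $dy$ and $u$, and its generators span the $(x,z)$-directions. As $U$ is connected, $\tau$ depends on $u$ alone. The second family multiplies $\theta$ by $\lambda(g)$. It yields the infinitesimal form of the equivariance in \eqref{eq:I}, which suffices because $G$ is connected. Thus $\tau\in\mathcal I$.

Suppose that $\sum_{k\geq1}s_k\tau_{\phi_{2k}}=0$. Over $U$, let $c$ be $0$ on the sheet of $M_H$ lying in $\PP_U^+$, and $1$ on the other sheet. By \eqref{eq:currents}, both defining currents of $\sum s_k\phi_{2k,c}$ vanish. Example \ref{ex:disc} then forces all $s_k$ to be zero. Since $\dim\mathcal I\leq n$, we have a basis.
\endproof

\subsection{The classification}

\proof[Proof of Theorem \ref{thm:classification}]
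Let $\phi$ be flow-invariant. Contact vector fields span every tangent space, so $c_0=C(\phi)$ is locally constant. By Proposition \ref{prop:count} and Lemmas \ref{lem:cover} and \ref{lem:chart}, the current $T(\phi)$ is supported on $M_H$. Near each point of $M_H$, it is a unique linear combination of $T(\phi_2),\dots,T(\phi_{2n})$ with constant coefficients. These coefficients are locally constant functions on $M_H$, which we write as $c_k\circ a$. By \eqref{eq:currents}, the valuations $\phi$ and $c_0\chi+\sum\phi_{2k,c_k}$ have the same defining currents, and no other choice of functions achieves this.

Conversely, every such sum is flow-invariant, because flows preserve the components of $M$ and of $M_H$.
\endproof

\proof[Proof of Theorem \ref{thm:main}(1) and (5)]
For (1), it remains to show that $\phi_{2k}\notin\mathcal W^{-\infty}_{2k+1}$. For $k=0$ this holds because $\langle\chi,[0,\mu]\rangle=\int\mu$. Suppose it fails for some $k\geq1$. Then all of $\phi_{2k},\phi_{2k+2},\dots,\phi_{2n}$ lie in $\mathcal W_{2k+1}^{-\infty}$. The forms $\theta$ and $dx_i$ span $\pi^*T^*M$, so by \eqref{eq:filtration} the corresponding elements of $\mathcal I$ have degree at least $2k$ in $dx$. This places $n-k+1$ independent elements in $\mathcal I_{k+1}\oplus\dots\oplus\mathcal I_n$, whose dimension is at most $n-k$, a contradiction.

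For (5), a valuation that is invariant in either sense is flow-invariant. By Theorem \ref{thm:classification}, a contactomorphism preserves it exactly when it preserves the functions $c_0,\dots,c_n$. Darboux's theorem, applied to $\pm\alpha$, shows that contactomorphisms between open sets act transitively on $M_H$. Invariance under them thus makes every $c_k$ constant. Invariance under $\Cont(M)$ does the same if this group is transitive on the components of $M_H$. If it is not, there is an invariant, locally constant function $c$ that is not constant, and $\phi_{2,c}$ is an invariant valuation outside the span of the $\phi_{2k}$.
\endproof

This completes the proof of Theorem \ref{thm:main}.

\subsection{Two examples}
The following examples are not used in the proof. They show that the conditions in (4) and (5) cannot be dropped.

\begin{Example}\label{ex:degenerate}
Let $n=2$, let $L\subset W$ be Lagrangian, and let $F$ be a round $2$-sphere in $L\times\R\subset W\times\R$. Then $\alpha|_F=dz$ has two nondegenerate zeros, so $F$ is normally transversal with two contact points. Since $d\alpha|_F=0$, we have $\phi_2(F)=0$.
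\end{Example}

\begin{Example}\label{ex:chiral}
Since $\chi(S^3)=0$, there is a vector field on $S^3$ with exactly three zeros, of indices $1,1,-2$. Let $M$ be the complement of the zeros. The orthogonal plane field on $M$ has Euler numbers $2,2,-4$ on small spheres around the punctures. By Gromov's theorem \cite[\S10.3]{eliashberg_mishachev}, every cooriented plane field on an open oriented $3$-manifold is homotopic to a contact structure. Let $H$ be a contact structure obtained in this way.

A contactomorphism of $(M,H)$ preserves the orientation $\alpha\wedge d\alpha$ and permutes the ends. It therefore permutes the homology classes of the three spheres. If it reversed the coorientation, it would negate the Euler class of $H$. This is impossible, since $(-2,-2,4)$ is not a permutation of $(2,2,-4)$. By Theorem \ref{thm:classification}, the $\Cont(M)$-invariant generalized valuations on this connected manifold form a space of dimension $3$, whereas $\phi_0$ and $\phi_2$ span only a plane.
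\end{Example}

\end{document}
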